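# Schrödinger-Newton Trajectories From Stochastic Mechanics: The Sharp Mean-Field Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stochastic mechanical trajectories of $N$ identical particles with Newtonian or Coulomb interaction, without cutoff, in the weak-coupling large $N$ limit. There are three findings. (1) For every initial orbital of finite energy, nodes allowed, the joint law of $k$ tagged trajectories converges in total variation to that of $k$ independent Schrödinger-Newton or Schrödinger-Coulomb trajectories. (2) For orbitals in $H^2$, the squared Hellinger distance between these laws is at most $Ck/\sqrt N$. (3) This rate is optimal. For smooth orbitals that are odd across a plane, with normal derivative not identically zero there, the mean-field trajectories never reach the plane, while each exact trajectory crosses it with probability of exact order $N^{-1/2}$. For such orbitals, mean-field theory describes $k$ trajectories if and only if $k=o(\sqrt N)$, although it describes their positions at each fixed time whenever $k=o(N)$.

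## 1 Introduction

Stochastic mechanics [2,3] assigns to each wavefunction a diffusion process whose position density is $|\psi|^2$. Derakhshani [1] used its zitterbewegung formulation to build semiclassical theories of Newtonian gravity and electrostatics, in which the diffusing particles source classical fields. He obtained the usual $N$-particle Schrödinger equation, and recovered the Schrödinger-Newton (SN) and Schrödinger-Coulomb (SC) equations as its mean-field limits.

That recovery concerns the wavefunction. The factorization of the Madelung variables is conjectured in [1] and supported by known results on reduced density matrices. The mean-field trajectories, given by equation (138) of [1], are only expected there to approximate the exact ones roughly. Since the trajectories source the fields, one would like a mean-field theorem for them.

Convergence of density matrices does not supply such a theorem directly. The drift of a particle is a logarithmic derivative of the wavefunction, so it depends on all the other particles and is singular at nodes. Earlier path-space results treat ground states [9,10], or bounded interactions without a rate [11], or give a qualitative criterion that requires regularity of the limiting drift [12].

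The objectives of this paper are: (i) to prove convergence of the trajectories for the true $1/r$ interaction and all finite-energy orbitals; (ii) to bound the error in terms of $N$ and the number $k$ of observed particles, with no assumption on the nodes; and (iii) to show that this bound cannot be improved. Only the Schrödinger equation and the stochastic equation of motion are used, so the results hold in any formulation of stochastic mechanics that yields these two equations.

Section 2 recalls the diffusions and gives two general estimates for them. Section 3 sets up the Newton/Coulomb system. Section 4 states and proves the main results. Section 5 compares them with earlier work.

## 2 Overview of stochastic mechanics at finite energy

We set $\hbar=m=1$ and fix $T>0$. Let $\psi\in C([0,T];H^1(\mathbb R^d))$ be a normalized solution of a Schrödinger equation with real potential. Put

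$$\rho=|\psi|^2,\qquad \mathbf u=\mathrm{Re}\frac{\nabla\psi}{\psi},\qquad \mathbf v=\mathrm{Im}\frac{\nabla\psi}{\psi},\qquad \mathbf b=\mathbf u+\mathbf v,$$

with $\mathbf u=\mathbf v=0$ where $\psi=0$. Then $\rho$ and $\mathbf v$ satisfy the continuity equation, and $\iint(|\mathbf u|^2+|\mathbf v|^2)\rho<\infty$.

Under these two conditions, Carlen's theorem [3] (see also [4] and [12, §2]) gives a unique law on $C([0,T];\mathbb R^d)$ under which $X_t$ has density $\rho_t$ and

$$dX_t=\mathbf b(t,X_t)\,dt+dW_t .\tag{1}$$

We call it the Nelson law of $\psi$. It is absolutely continuous with respect to Wiener measure with the same initial law. The reversed process $X_{T-t}$ solves (1) with drift $(\mathbf u-\mathbf v)(T-t,\cdot)$.

We compare laws using the relative entropy $\mathrm{Ent}$, the total variation distance $d_{TV}$, and the Hellinger distance $d_H^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$. They satisfy

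$$\tfrac12 d_H^2\le d_{TV}\le d_H,\qquad d_H^2\le\min(2,\mathrm{Ent}).$$

Also, $P'(E)=0$ implies $P(E)\le d_H^2(P,P')$.

The first estimate compares two processes through a third drift, which we are free to choose.

**Lemma 1.** *Let $P,P'$ be the laws of Itô processes $dX=\beta\,dt+dW$ and $dX'=\beta'dt+dW'$, with the same initial law and square-integrable drifts adapted to arbitrary filtrations. For every Borel vector field $\gamma$,*

$$d_H^2(P,P')\le \mathbb E\int_0^T|\beta_t-\gamma(t,X_t)|^2dt+\mathbb E\int_0^T|\beta'_t-\gamma(t,X'_t)|^2dt .\tag{2}$$

*If $\gamma$ is bounded and $R$ is the law of the diffusion with drift $\gamma$ and the same initial law, then $\mathrm{Ent}(P|R)$ is at most half the first term on the right.*

*Proof.* Let $\gamma$ be bounded, and let $\mathsf W$ be Wiener measure with the common initial law. The Girsanov bound [4,14] states that $\mathrm{Ent}(P|\mathsf W)\le\frac12\mathbb E\int|\beta|^2dt$. The $P$-expectation of $\log(dR/d\mathsf W)$ is $\mathbb E\int(\gamma\cdot\beta-\frac12|\gamma|^2)dt$. Subtracting gives the entropy bound.

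Then (2) follows from $d_H^2(P,P')\le2d_H^2(P,R)+2d_H^2(P',R)$. For unbounded $\gamma$ we may assume that the right side of (2) is finite. We apply the bounded case to $\gamma1_{|\gamma|\le n}$ and use dominated convergence. ∎

The second estimate is a form of the forward-backward martingale argument of Lyons and Zheng [15] and of the Kipnis-Varadhan bound [16].

**Lemma 2.** *Let $F(t,x)$ be a bounded Borel vector field. Suppose each component $F^i$ is absolutely continuous, with uniformly bounded total variation, on the lines parallel to the $i$-th axis. Put $V=\mathrm{div}F+2\mathbf u\cdot F$. Under the Nelson law of $\psi$,*

$$\Big\|\int_0^TV(t,X_t)\,dt\Big\|_{L^2}\le2\Big(\iint|F|^2\rho\,dx\,dt\Big)^{1/2}.\tag{3}$$

*Proof.* Suppose first that $F$ is smooth with bounded derivatives. The forward and backward Itô integrals of $F$ along $X$ are, respectively,

$$\int F\cdot(\mathbf u+\mathbf v)\,dt+M_+\qquad\text{and}\qquad-\int F\cdot(\mathbf u-\mathbf v)\,dt-M_- .$$

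Here $M_\pm$ are integrals against the forward and reversed Brownian motions, so $\mathbb EM_\pm^2=\iint|F|^2\rho$. The backward integral exceeds the forward one by $\int\mathrm{div}F\,dt$. Hence $\int V\,dt=-M_+-M_-$, which gives (3).

By Fatou's lemma, (3) passes to limits in which $F_n\to F$ in $L^2(\rho\,dx\,dt)$ and $\mathrm{div}F_n\to\mathrm{div}F$ in $L^1(\rho\,dx\,dt)$. Mollification in all variables therefore extends it to fields with $F^i$ and $\partial_iF^i$ bounded.

For general $F$, mollify $F^i$ in $x^i$ alone. The derivatives $\partial_iF^i$ converge in $L^1$ on each line, with uniformly bounded norms. Moreover $\sup_{x^i}\rho$ is integrable in the remaining variables, since $\psi\in H^1$. Dominated convergence finishes the proof. ∎

## 3 Newton/Coulomb systems: Basic equations

Let $w(x)=\lambda/|x|$ on $\mathbb R^3$, with $\lambda<0$ for gravity and $\lambda>0$ for electrostatics. We write the weak coupling in the customary form $1/(N-1)$. For a normalized orbital $\varphi_0\in H^1$, the exact wavefunction is

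$$\Psi_t=e^{-itH_N}\varphi_0^{\otimes N},\qquad H_N=-\frac12\sum_{j}\Delta_j+\frac1{N-1}\sum_{i<j}w(x_i-x_j).\tag{4}$$

The SN/SC equation is

$$i\partial_t\varphi_t=h_t\varphi_t,\qquad h_t=-\tfrac12\Delta+w*|\varphi_t|^2 .\tag{5}$$

It is globally well posed in $H^1$ and preserves higher Sobolev regularity.

Let $P_N$ be the Nelson law of $\Psi$, let $P_{N,k}$ be its marginal on the first $k$ trajectories, and let $Q$ be the Nelson law of $\varphi$. Constants $c,C>0$ may depend on $\varphi_0$, $\lambda$ and $T$, but never on $N$ or $k$. Inner products are antilinear in the first slot.

Put $p=|\varphi_t\rangle\langle\varphi_t|$, $q=1-p$ and $\mathcal N=\sum_jq_j$. With $\hat x=(x_2,\dots,x_N)$, decompose

$$\Psi_t=\varphi_t(x_1)A_t(\hat x)+g_t(x_1,\hat x),\qquad g_t=q_1\Psi_t,\qquad\|A_t\|\le1 .\tag{6}$$

We use two estimates of Mitrouskas, Petrat and Pickl [7, §2.1]. They hold for even potentials with $w^2\le C(1-\Delta)$, uniformly in $t\le T$:

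$$\|(\mathcal N+1)\Psi_t\|\le C\quad\text{and}\quad\|g_t\|\le CN^{-1/2}\qquad\text{if }\varphi_0\in H^1,\tag{7}$$

$$\|\nabla_1g_t\|\le CN^{-1/2}\qquad\text{if }\varphi_0\in H^2.\tag{8}$$

For $\varphi_0\in H^1$ one still has, as in [8],

$$\sup_{N,\,t\le T}\|\nabla_1g_t\|<\infty,\qquad\|\nabla_1g_t\|\to0\ \text{ for each }t.\tag{9}$$

Here is the argument. Write $w_{12}=w(x_1-x_2)$. Energy conservation gives

$$\|\nabla_1\Psi\|^2+\langle\Psi,w_{12}\Psi\rangle=\|\nabla\varphi\|^2+\langle|\varphi|^2,w*|\varphi|^2\rangle .$$

Hardy's inequality then bounds $\nabla_1\Psi$, $\nabla_1g$ and $w_{12}\Psi$ in $L^2$. Since $(1-p_1p_2)\Psi\to0$, the interaction terms converge, so $\|\nabla_1\Psi\|\to\|\nabla\varphi\|$. Also $\|A\|\to1$. The cross term $\langle\nabla\varphi\otimes A,\nabla_1g\rangle$ tends to zero, by (7) and approximation of $\varphi$ by $H^2$ functions. Expanding $\|\nabla_1\Psi\|^2$ by (6) yields (9).

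Finally we record some standard counting bounds. For a bounded one-body operator $O$, put $\mathcal S[O]=N^{-1/2}\sum_jO_j$. For symmetric $\Xi$ and a bounded two-body operator $B$,

$$\begin{aligned}
\|\mathcal S[qOq]\Xi\|&\le N^{-1/2}\|O\|\,\|\mathcal N\Xi\|,\\
\|\mathcal S[O]\Xi\|&\le C\|O\|\,\|(\mathcal N+1)^{1/2}\Xi\|&&\text{if }pOp=0,\\
\Big\|\sum_{i\ne j}B_{ij}\Xi\Big\|&\le CN\|B\|\,\|(\mathcal N+1)\Xi\|&&\text{if }p_1Bp_1=p_2Bp_2=0.
\end{aligned}\tag{10}$$

To see these, split the operators into $p$ and $q$ blocks and write them in second quantization. Each creation or annihilation operator contributes at most $\sqrt N$ on the range of $p$, and at most $\sqrt{\mathcal N+2}\le C\sqrt N$ on the range of $q$. The hypotheses force at least one of two factors, or at least two of four, to be of the latter kind.

## 4 Schrödinger-Newton/Coulomb trajectories as mean-field limits

### 4.1 The main results

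**Theorem 1.** *Let $\lambda\neq0$ and $T>0$.*

*(a) If $\varphi_0\in H^1$, then $d_{TV}(P_{N,k},Q^{\otimes k})\to0$ for each fixed $k$.*

*(b) If $\varphi_0\in H^2$, then for all $N\ge2$ and $1\le k\le N$,*

$$d_H^2(P_{N,k},Q^{\otimes k})\le C\frac{k}{\sqrt N}.\tag{11}$$

*(c) If in addition $\varphi$ has no zeros and $\nabla\varphi/\varphi$ is bounded on $[0,T]\times\mathbb R^3$, then $\mathrm{Ent}(P_{N,k}|Q^{\otimes k})\le Ck/N$.*

By (b), the exact and mean-field processes can be coupled so that all $k$ pairs of trajectories coincide on $[0,T]$, except with probability at most $C(k/\sqrt N)^{1/2}$.

Part (c) applies to the positive SN ground state [19]. Its potential is bounded, so Harnack's inequality and the interior gradient estimate bound $\nabla\varphi/\varphi$.

To state the converse, write $x=(y,x')\in\mathbb R\times\mathbb R^2$ and $\Pi=\{y=0\}$. Call a function *smooth* if it lies in every $H^s$. Parity always refers to $y\mapsto-y$. Let $E_k$ be the event that at least one of the first $k$ trajectories meets $\Pi$ before time $T$.

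**Theorem 2.** *Let $\lambda\ne0$ and $T>0$. Let $\varphi_0$ be smooth and odd, with $\partial_y\varphi_0$ not identically zero on $\Pi$. Then $Q^{\otimes k}(E_k)=0$. There is an $N_0$ such that, for $N\ge N_0$ and $1\le k\le N$,*

$$c\min\Big(1,\frac k{\sqrt N}\Big)\le P_{N,k}(E_k)\le d_H^2(P_{N,k},Q^{\otimes k})\le C\min\Big(1,\frac k{\sqrt N}\Big).\tag{12}$$

*In particular, $d_{TV}(P_{N,k},Q^{\otimes k})\to0$ if and only if $k=o(\sqrt N)$.*

An example is $\varphi_0\propto ye^{-|x|^2}$. Since $P_N$ is absolutely continuous with respect to Wiener measure, a trajectory that meets $\Pi$ almost surely crosses it. The expected number of particles that cross is therefore of exact order $\sqrt N$.

### 4.2 Convergence of the trajectories

Let $G_t(x)=\|g_t(x,\cdot)\|_{L^2}$. Then $\|G_t\|=\|g_t\|$ and $\|\nabla G_t\|\le\|\nabla_1g_t\|$.

We keep the mean-field drift $\mathbf b^\varphi$ where the orbital dominates $G$, and switch it off elsewhere. That is, we apply Lemma 1 to $P_{N,k}$ and $Q^{\otimes k}$ with

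$$\gamma_j(t,x_1,\dots,x_k)=\mathbf b^\varphi(t,x_j)\,1_{\Gamma_t}(x_j),\qquad\Gamma_t=\{G_t<|\varphi_t|\}.$$

By symmetry, the right side of (2) is $k$ times the contribution of particle 1, whose exact drift we denote by $\mathbf b_1$.

For $x_1\in\Gamma_t$, the term $\varphi A$ in (6) cancels:

$$|\mathbf b_1-\mathbf b^\varphi|^2|\Psi|^2\le2\Big|\nabla_1g-g\frac{\nabla\varphi}{\varphi}\Big|^2\le4|\nabla_1g|^2+4|g|^2\frac{|\nabla\varphi|^2}{|\varphi|^2}.\tag{13}$$

For $x_1\notin\Gamma_t$ we use

$$|\mathbf b_1|^2|\Psi|^2\le4|\nabla\varphi|^2|A|^2+4|\nabla_1g|^2,\qquad|\mathbf b^\varphi|^2|\varphi|^2\le2|\nabla\varphi|^2 .$$

Integrating these bounds gives

$$d_H^2(P_{N,k},Q^{\otimes k})\le k\int_0^T\big(4\|\nabla_1g_t\|^2+6\,\mathcal I(\varphi_t,G_t)\big)dt,\tag{14}$$

where

$$\mathcal I(\varphi,G)=\int|\nabla\varphi|^2\min\Big(1,\frac{G^2}{|\varphi|^2}\Big)dx .$$

The value assigned to the minimum on $\{\varphi=0\}$ is immaterial, because $\nabla\varphi=0$ almost everywhere on that set.

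*Proof of Theorem 1(a).* By (7), $G\to0$ in $L^2([0,T]\times\mathbb R^3)$. Hence the minimum tends to zero in measure for the finite measure $|\nabla\varphi|^2dx\,dt$, and $\int\mathcal I\,dt\to0$. The other term in (14) tends to zero by (9). ∎

For a rate we need to bound $\mathcal I$ without information about the nodes.

**Lemma 3.** *For $\varphi\in H^2$ and $0\le G\in H^1$,*

$$\mathcal I(\varphi,G)\le2\pi\big(\|\Delta\varphi\|\,\|G\|+\|\nabla\varphi\|\,\|\nabla G\|\big).\tag{15}$$

*Proof.* Let $\alpha$ be the real or imaginary part of $\varphi$. For $\delta>0$ put $G_\delta=G+\delta$, $s=\alpha/G_\delta$ and $\Theta=G_\delta\arctan s$. Then $|\Theta|\le\min(|\alpha|,\pi G_\delta/2)$ and

$$\nabla\Theta=\frac{G_\delta^2}{G_\delta^2+\alpha^2}\nabla\alpha+\Big(\arctan s-\frac s{1+s^2}\Big)\nabla G .$$

The last bracket is at most $\pi/2$ in modulus, so $\Theta\in H^1$. Take the scalar product with $\nabla\alpha$ and integrate by parts:

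$$\int\frac{G_\delta^2|\nabla\alpha|^2}{G_\delta^2+\alpha^2}\le\int|\Delta\alpha|\min\Big(|\alpha|,\frac\pi2G_\delta\Big)+\frac\pi2\|\nabla\alpha\|\,\|\nabla G\| .$$

Now $\min(1,G^2/|\varphi|^2)\le2G_\delta^2/(G_\delta^2+\alpha^2)$. Sum over the two choices of $\alpha$ and let $\delta\to0$ by dominated convergence. ∎

*Proof of Theorem 1(b,c).* For (b), insert (15), (7) and (8) in (14). For (c), the drift $\mathbf b^\varphi$ is bounded. Take $\gamma_j=\mathbf b^\varphi(t,x_j)$ everywhere, so that $R=Q^{\otimes k}$ in Lemma 1. By (13), the entropy is at most $Ck\int_0^T(\|\nabla_1g\|^2+\|g\|^2)dt\le Ck/N$. ∎

### 4.3 The exact wavefunction on the nodal plane

From here on we assume the hypotheses of Theorem 2 and put $\varepsilon=N^{-1/2}$. By uniqueness, $\varphi_t$ stays odd. It therefore vanishes on $\Pi$, where $\Psi=g$. We show that the interaction makes $g/A$ at least of order $\varepsilon$ on a non-negligible part of $\Pi$.

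**Lemma 4.** *There are an interval $I=[t_0/2,t_0]$ with $0<t_0<T$, a disc $D\subset\mathbb R^2$, and constants $a_0,\eta,c>0$ with the following properties. First, $|\partial_y\varphi_t(0,x')|\ge a_0$ on $I\times D$. Second, let $\nu_N=|A_t(\hat x)|^2dt\,dx'\,d\hat x$ on $I\times D\times\mathbb R^{3N-3}$. Then, for all large $N$,*

$$\nu_N\big\{|g_t(0,x',\hat x)|\ge\eta\varepsilon|A_t(\hat x)|\big\}\ge c.\tag{16}$$

*Proof.* Let $f(x)=\tanh y$. We study the pair correlation

$$K_{N,t}(x)=N\int f(x_2)\,\overline{A_t(\hat x)}\,g_t(x,\hat x)\,d\hat x .$$

Steps 1 and 2 find its limit, Step 3 shows that the limit does not vanish on $\Pi$, and Step 4 deduces (16).

*Step 1: evolution of fluctuations.* This is a version of the argument behind the quantum central limit theorem [17]. On smooth even functions consider the linearization of (5),

$$i\partial_t\zeta=h_t\zeta+\Phi_t[\zeta]\varphi_t,\qquad\Phi_t[\zeta]=2w*\mathrm{Re}(\bar\varphi_t\zeta).\tag{17}$$

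The potential $\Phi_t[\zeta]$ is odd, so evenness is preserved. Hardy's inequality gives $\|\Phi_t[\zeta]\|_{W^{\ell,\infty}}\le C_\ell\|\zeta\|_{H^\ell}$ for every integer $\ell\ge0$. Hence the real-linear solution map $L_t$ and its inverse are bounded on each $H^\ell$, and

$$\|L_t^{\pm1}\zeta-\zeta\|_{H^\ell}\le C_\ell\,t\,\|\zeta\|_{H^{\ell+2}}.$$

Even functions are orthogonal to $\varphi_t$. For such $\zeta$ define the self-adjoint operators

$$O_t(\zeta)=i\big(|\zeta\rangle\langle\varphi_t|-|\varphi_t\rangle\langle\zeta|\big),\qquad Z_t(\zeta)=\mathcal S[O_t(\zeta)].$$

We claim that

$$\big\|Z_t(L_t\zeta)\Psi_t-e^{-itH_N}Z_0(\zeta)\Psi_0\big\|\le C_\zeta\,\varepsilon .\tag{18}$$

Write $O=O_t(L_t\zeta)$ and $\Phi=\Phi_t[L_t\zeta]$. Equations (5) and (17) give

$$i\partial_tO=[h_t,O]+i(\Phi p+p\Phi).$$

The operator $B=[w_{12},O_1]$ is bounded, by Hardy's inequality. Its expectation in the state $\varphi_t$ of particle 2 is $[w*|\varphi_t|^2,O]$. Its expectation in the state $\varphi_t$ of particle 1 is multiplication by $i\Phi(x_2)$. Its full expectation vanishes, because $\Phi$ is odd. Thus

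$$B=B^\circ+[w*|\varphi_t|^2,O]_1+i\Phi(x_2),\qquad p_1B^\circ p_1=p_2B^\circ p_2=0 .$$

Since $p\Phi p=0$, we have $\Phi p+p\Phi-\Phi=-q\Phi q$. Therefore

$$(i\partial_t-H_N)\mathcal S[O]\Psi_t=-i\mathcal S[q\Phi q]\Psi_t-\frac{\varepsilon}{N-1}\sum_{i\ne j}B^\circ_{ij}\Psi_t .$$

There is no domain issue, as $\Psi_t\in H^2$ and $O$ has smooth range. The right side has norm $O(\varepsilon)$ by (7) and (10), so Duhamel's formula proves (18).

*Step 2: the limiting correlation.* Fix $t$ and put

$$m=-if\varphi_t,\qquad\mu=L_t^{-1}m,\qquad n=L_t(i\mu),\qquad K_t=\tfrac12(n-im).$$

These functions are smooth and even. The vector $Z_0(\zeta)\Psi_0$ is complex-linear in $\zeta$. By (18), the operator $\mathcal A=Z_t(n)-iZ_t(m)$ therefore satisfies $\|\mathcal A\Psi_t\|\to0$.

Let $\theta$ be smooth and even, put $\mathcal B=\mathcal S[|\varphi_t\rangle\langle\theta|]$, and write $\langle\cdot\rangle$ for expectation in $\Psi_t$. By (7) and (10), the vectors $\mathcal B\Psi_t$ and $\mathcal B^*\Psi_t$ are bounded. Hence $\langle\mathcal A^*\mathcal B\rangle$ and $\langle\mathcal B\mathcal A\rangle$ tend to zero. Since $2iZ_t(m)=\mathcal A^*-\mathcal A$, it follows that

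$$2i\langle Z_t(m)\mathcal B\rangle=\langle[\mathcal B,\mathcal A]\rangle+o(1).$$

By symmetry and (7), for even $\zeta$,

$$\langle[\mathcal B,Z_t(\zeta)]\rangle=\big\langle\big[|\varphi_t\rangle\langle\theta|,O_t(\zeta)\big]_1\big\rangle\to i\langle\theta,\zeta\rangle .$$

Thus $\langle Z_t(m)\mathcal B\rangle\to\langle\theta,K_t\rangle$.

On the other hand, permutation symmetry gives

$$\langle\theta,K_{N,t}\rangle=\frac N{N-1}\Big(\langle\mathcal S[f]\mathcal B\rangle-\big\langle(|f\varphi_t\rangle\langle\theta|)_1\big\rangle\Big).$$

The last expectation tends to zero by (7). Also $\mathcal S[f]=Z_t(m)+\mathcal S[qfq]$, and $\|\mathcal S[qfq]\Psi_t\|\to0$ by (10). We conclude that

$$\langle\theta,K_{N,t}\rangle\to\langle\theta,K_t\rangle .\tag{19}$$

*Step 3: the limit on $\Pi$.* For $0\le s\le t$ put $d_s=L_s(i\mu)-iL_s\mu$, so that $d_0=0$ and $d_t=2K_t$. By (17),

$$i\partial_sd_s=h_sd_s+\omega_s\varphi_s,\qquad\omega_s=\Phi_s[L_s(i\mu)]-i\Phi_s[L_s\mu].\tag{20}$$

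As $t\to0$, we have $\mu=-if\varphi_0+O(t)$ in each $H^\ell$. Hence $\omega_s=2U+O(t)$ in each $W^{\ell,\infty}$, where $U=w*(f|\varphi_0|^2)$. It follows from (20) that $d_s=O(s)$ in $H^6$, and then that

$$d_s=-2isU\varphi_0+O(st)\quad\text{in }H^4 .$$

Now evaluate (20) on $\Pi$, where $\varphi_s$ and $U$ vanish. Using $H^2\subset L^\infty$, we find

$$i\partial_sd_s=is\,\Delta(U\varphi_0)+O(st)=2is\,\partial_yU\,\partial_y\varphi_0+O(st).$$

Therefore, uniformly on $\Pi$,

$$K_t=\frac{t^2}2\,\partial_yU\,\partial_y\varphi_0+O(t^3).\tag{21}$$

For $x\in\Pi$,

$$\partial_yU(x)=\lambda\int\frac{\tilde y\tanh\tilde y\;|\varphi_0(\tilde x)|^2}{|x-\tilde x|^3}\,d\tilde x\ne0 .$$

Choose a small disc $D$ on whose closure $\partial_y\varphi_0(0,\cdot)\neq0$, and then choose $t_0$ small. Both $|\partial_y\varphi_t(0,x')|$ and $|K_t(0,x')|$ are then bounded below on $I\times D$.

*Step 4: from correlation to probability.* Put $S=\varepsilon\sum_{j\ge2}f(x_j)$. Then

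$$K_{N,t}=\frac N{N-1}\,\varepsilon^{-1}\int S\,\bar A_t\,g_t\,d\hat x .\tag{22}$$

The operator $\mathcal S[f]$ changes $\mathcal N$ by at most one, so (10) and (7) bound $\mathcal S[f]^2\Psi_t$. Since $|S-\mathcal S[f]|\le\varepsilon$, this gives $\|S^2A_t\|\le\|S^2\Psi_t\|\le C$.

By (7), (8) and (22), $K_{N,t}$ is bounded in $H^1$. By (19), its even part converges weakly in $H^1$ to $K_t$. Its trace on $\Pi$ therefore converges weakly in $L^2(D)$ to that of $K_t$. Lower semicontinuity and Fatou's lemma give

$$\liminf_N\int_I\int_D|K_{N,t}(0,x')|\,dx'dt>0 .$$

Put $\xi=g_t(0,x',\hat x)/(\varepsilon A_t(\hat x))$, which is defined $\nu_N$-almost everywhere. By (22), $\int|S||\xi|\,d\nu_N\ge c$ for large $N$. We also have $\int S^4d\nu_N\le C$, and the trace inequality with (7) and (8) gives $\int|\xi|^2d\nu_N\le C$. Splitting at $|\xi|=\eta$ and applying Hölder's inequality,

$$c\le C\eta+C\,\nu_N\{|\xi|\ge\eta\}^{1/4}.$$

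A sufficiently small $\eta$ gives (16). ∎

### 4.4 Crossing the nodal plane

*Proof of Theorem 2.* Let $Y_t$ be the $y$-coordinate of a mean-field trajectory. Since $\varphi_t$ is odd, the one-dimensional Hardy inequality gives

$$\mathbb E_Q\int_0^TY_t^{-2}dt\le4\int_0^T\|\partial_y\varphi_t\|^2dt<\infty .$$

For a Brownian path that reaches zero before $T$, this time integral is almost surely infinite, by the strong Markov property, scaling and Blumenthal's zero-one law. Since $Q\ll\mathsf W$, we obtain $Q^{\otimes k}(E_k)=0$. This gives the middle inequality of (12). The last inequality is Theorem 1(b).

For the first inequality we construct a flow out of $\Pi$ with small energy, in the spirit of Thomson's principle for electrical networks [20]. Write $z=(x',\hat x)$ and $a=\partial_y\varphi_t(0,x')$. Let $\mathcal G$ be the set of $(t,z)\in I\times D\times\mathbb R^{3N-3}$ on which

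$$A\ne0,\qquad|g(0,z)|\ge\eta\varepsilon|A|,\qquad\int_{\mathbb R}|\partial_yg(y,z)|^2dy\le\Lambda\varepsilon^2|A|^2 .\tag{23}$$

By (8), the last condition fails on a set of $\nu_N$-measure at most $C/\Lambda$. By Lemma 4 we can fix $\Lambda$ so that $\nu_N(\mathcal G)\ge c$ for all large $N$. After removing a null set, $\mathcal G$ is Borel and $g$ is absolutely continuous on the corresponding lines.

Choose $r>0$ such that $|\varphi_t(y,x')-ay|\le a_0|y|/4$ for $|y|\le r$ and $(t,x')\in I\times D$. On $\mathcal G$ choose a measurable sign $\sigma(t,z)$ with $\mathrm{Re}\big(\sigma aA\,\overline{g(0,z)}\big)\ge0$. For $0\le\sigma y\le r$, this choice and (23) give

$$|aAy+g(0,z)|\ge\frac{|A|}{\sqrt2}\big(a_0|y|+\eta\varepsilon\big),$$

$$|g(y,z)-g(0,z)|\le\varepsilon|A|\sqrt{\Lambda|y|}\le|A|\Big(\frac{a_0|y|}4+\frac{\Lambda\varepsilon^2}{a_0}\Big).$$

Since $1/\sqrt2>1/2$, we conclude from (6) that, for large $N$,

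$$|\Psi_t(y,z)|\ge c|A|\,(|y|+\varepsilon)\qquad\text{for }(t,z)\in\mathcal G,\ \ 0\le\sigma y\le r.\tag{24}$$

For $0<\delta<r/2$, let $\chi_\delta$ be the continuous piecewise linear function that vanishes outside $[0,r]$ and equals $1$ on $[\delta,r/2]$. Define a vector field along the $y$-direction of particle 1 by

$$F_1=\frac{J}{|\Psi|^2}\,e_y,\qquad J=\sigma\varepsilon|A|^2\,1_{\mathcal G}\,\chi_\delta(\sigma y).$$

For fixed $N$, (23) and (24) show that $F_1$ satisfies the hypotheses of Lemma 2. By (24), uniformly in $\delta$,

$$\iint|F_1|^2|\Psi|^2\le C\varepsilon^2\,\nu_N(\mathcal G)\int_0^r\frac{dy}{(y+\varepsilon)^2}\le C\varepsilon .\tag{25}$$

The associated function $V_1=\partial_yJ/|\Psi|^2$ splits as $V_1^+-V_1^-$. The positive part is supported in $0<\sigma y<\delta$ and satisfies $\iint V_1^+|\Psi|^2=\varepsilon\nu_N(\mathcal G)$. The negative part is supported in $r/2<\sigma y<r$, where (24) gives $V_1^-\le C\varepsilon$.

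Define $F_j$ and $V_j^\pm$ by exchanging particles $1$ and $j$, and put

$$\Omega_\delta=\sum_{j\le k}\int_0^TV_j^+(t,X_t)\,dt .$$

The fields $F_j$ are pointwise orthogonal. Applying Lemma 2 to their sum, and using (25), we get

$$\mathbb E\,\Omega_\delta\ge ck\varepsilon,\qquad\|\Omega_\delta\|_{L^2(P_N)}\le C\sqrt{k\varepsilon}+Ck\varepsilon .$$

The Cauchy-Schwarz inequality now gives

$$P_N(\Omega_\delta>0)\ge\frac{(\mathbb E\,\Omega_\delta)^2}{\mathbb E\,\Omega_\delta^2}\ge c\,\frac{k\varepsilon}{1+k\varepsilon},\tag{26}$$

with $c$ independent of $\delta$.

If $\Omega_\delta>0$, one of the first $k$ trajectories comes within distance $\delta$ of $\Pi$ by time $t_0$. By continuity of the paths, the latter events decrease to a subset of $E_k$ as $\delta\to0$. Thus (26) proves the first inequality of (12). The statement about total variation follows from $P_{N,k}(E_k)\le d_{TV}\le d_H$. ∎

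## 5 Comparison to other mean-field results

### 5.1 Comparison to results for wavefunctions

For Coulomb and Newton interactions, reduced density matrices converge to those of (5) [5], with rate $1/N$ in trace norm [6,7]. The remaining correlations are described by Bogoliubov theory [7,18].

At a fixed time, the Hellinger affinity between the $k$-particle position density and $(|\varphi_t|^2)^{\otimes k}$ is at least $\|p_1\cdots p_k\Psi_t\|\ge1-k\|g_t\|^2$. By (7), the squared Hellinger distance between these densities is at most $Ck/N$.

Theorem 2 shows that trajectories behave differently. For $\sqrt N\ll k\ll N$, each snapshot of the $k$ particles is asymptotically mean-field. Yet with probability bounded away from zero, one of these particles follows a path that mean-field theory forbids. Theorem 1(c) shows that this loss does not occur for the SN ground state.

### 5.2 Comparison to results for trajectories

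Dell'Antonio and Posilicano [13] proved that $H^1$ convergence of wavefunctions implies total variation convergence of Nelson laws. Their theorem is qualitative and concerns a fixed configuration space. Estimates (14) and (15) give a quantitative counterpart for the marginals of a system of growing dimension.

The study of Bose condensates through the relative entropy of Nelson laws goes back to Morato and Ugolini [9]. Albeverio, De Vecchi, Romano and Ugolini [10] proved total variation convergence for mean-field ground states, whose limiting density is strictly positive.

The closest work is by Borasi, De Vecchi and Ugolini. In [11] they treat the time-dependent problem with bounded potentials. They prove weak convergence, without a rate, of the diffusion obtained by conditioning the drift on the tagged coordinates. Theorem 1 treats the tagged trajectories themselves, allows the $1/r$ singularity, and gives total variation convergence with a rate.

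In [12] the same authors give a qualitative criterion for convergence in relative entropy on path space, under a regularity condition on the limiting drift. Such convergence is false in the generality of Theorem 1. Indeed, in the setting of Theorem 2 the law $P_{N,1}$ charges a $Q$-null set, so $\mathrm{Ent}(P_{N,1}|Q)=\infty$ for every large $N$.

For classical diffusions with regular pair drifts, Lacker [21] obtained the entropy rate $k^2/N^2$. Theorem 2 rules out any such rate for Nelson trajectories in general, even with smooth data and the weaker Hellinger distance.

## 6 Conclusion

The mean-field trajectories proposed in [1] are the total variation limit of the exact trajectories, for both signs of the $1/r$ interaction and every orbital of finite energy. For $H^2$ orbitals the squared Hellinger error is at most $Ck/\sqrt N$. This order is attained, because the interaction lets about $\sqrt N$ particles cross a nodal plane that is impenetrable in the mean-field theory.

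The squared Hellinger rate and the threshold $k=o(\sqrt N)$ are thus sharp. For the total variation distance in Theorem 2 with $k\le\sqrt N$, we have only obtained bounds between $ck/\sqrt N$ and $C(k/\sqrt N)^{1/2}$. We have not determined the optimal rate for nodeless orbitals or for orbitals with only vortex lines, and our constants depend on $T$.
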